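\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Estimate}{\textnormal{\texttt{Estimate}}}

\title{A Short Proof of Fast Approximation for $\ell_\rho$-Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charikar, Chen, R\'e and Waingarten defined a relaxation $\calR_\rho$ of the Earth Mover's distance. For distributions on $n$ and $m$ Euclidean points at distance at most $r$, they showed how to approximate it to within $\eps r$ in time $(n+m)\cdot\poly((nm)^{(\rho-1)/\rho}\cdot 2^{\rho/(\rho-1)}/\eps)$, up to logarithmic factors. We give a short, self-contained proof of this theorem. The algorithm averages sign vectors, as in the Frank--Wolfe method, and obtains its gradients by cutting the input with random hyperplanes. The kernel density data structure on which the original proof rests is no longer needed, and neither is its weighted extension.
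\end{abstract}

\section{Introduction}

We study how quickly one can compare two distributions on high-dimensional Euclidean space by optimal transport. Suppose $\mu$ is supported on $x_1,\dots,x_n\in\R^d$ and $\nu$ on $y_1,\dots,y_m\in\R^d$. A coupling is a non-negative $n\times m$ matrix $\gamma$ with row sums $\mu_i$ and column sums $\nu_j$, and the Earth Mover's distance is
\[
\EMD(\mu,\nu)=\min\Big\{\sum_{i,j}\gamma_{ij}\|x_i-y_j\|_2:\ \gamma\text{ is a coupling of $\mu$ and $\nu$}\Big\}.
\]
The input consists of $O((n+m)d)$ numbers, while this program has $nm$ variables. Charikar, Chen, R\'e and Waingarten~\cite{CCRW23} proposed replacing the objective, an $\ell_1$-norm of transport costs, by a normalized $\ell_\rho$-norm. Their main theorem says that for suitable $\rho$ slightly above $1$, the resulting distance $\calR_\rho$ has accurate additive approximations in almost-linear time. Our purpose is to prove that theorem with fewer and more elementary tools.

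\subsection{Related Work: Algorithms for $\EMD$ and $\calR_\rho$}

For $\EMD$ between two $n$-point sets, $(1+\eps)$-approximations are known in time $n^{2-\Omega(\eps^2)}$~\cite{AZ23} and $n^{2-\tilde\Omega(\eps^{1/3})}$~\cite{BCJW25}. Both bounds are close to quadratic for small $\eps$.

For $\calR_\rho$, the only earlier proof we know is that of~\cite{CCRW23}. It runs a signed gradient ascent on the dual of $\calR_\rho^\rho$. That dual is not globally smooth, so the analysis bounds its derivatives on a superlevel set which the iterates must not leave. Points of small mass are deleted in order to bound the dual variables, which in turn requires a triangle inequality for $\calR_\rho$. The gradients come from the data structure of Backurs, Charikar, Indyk and Siminelakis~\cite{BCIS18}. To accommodate weights that depend on the query, copies of that structure are placed in a search tree and queried at random thresholds.

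\subsection{Related Work: Kernel Sums and Random Partitions}

Estimating kernels by random partitions goes back at least to random binning~\cite{RR07}, and underlies the Mondrian kernel~\cite{BLGRT16} and hashing-based estimators~\cite{CS17}. The construction closest to ours is due to O'Reilly and Tran~\cite{OT22}. They show that random cuts made for a fixed time give an exponential kernel, and that cuts made for a gamma-distributed time give a polynomially decaying one. Polynomially decaying kernels are also reduced to exponential ones in~\cite{BLMST24}. What we add is a second moment bound for a power of the \emph{time} at which two points are separated. It yields relative error for every non-negative weighted sum.

\subsection{Our Contributions}

From~\cite{CCRW23} we keep the plan of bounding distances away from zero, working in the dual, moving along signs of the gradient, and viewing gradients as kernel sums. Three changes shorten the proof.
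\begin{itemize}
\item We dualize $\calR_\rho^2$ in place of $\calR_\rho^\rho$. This dual is smooth everywhere. It also has a maximizer in the unit cube, however small the masses are.
\item We optimize over the cube by the Frank--Wolfe method~\cite{FW56}. The $t$-th iterate is an average of $t$ sign vectors, so its coordinates take at most $t+1$ values. Handling these values one at a time removes the query-dependent weights.
\item We compute the remaining kernel sums directly, from the first two moments of an exponential random variable. This costs a factor polynomial in the aspect ratio, where~\cite{BCIS18} pays a polylogarithmic one. The number of iterations already contains such a factor.
\end{itemize}
The convergence argument is the usual one for Frank--Wolfe with an approximate oracle~\cite{J13}, and it uses the classical smoothness of the squared $L^s$-norm~\cite{BCL94}. We prove both. Frank--Wolfe has been applied to the dual of unbalanced transport in~\cite{SVP22}, and grouping pairs of points by the values of dual variables also appears in~\cite{BCJW25}.

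\paragraph{Outline.} Section~\ref{sec:def} states the theorem and sketches the argument. Section~\ref{sec:alg} gives the algorithm and derives the theorem from four lemmas, whose proofs are in the appendices.

\section{The $\ell_\rho$-Optimal Transport Problem}\label{sec:def}

Points of mass zero can be discarded, so we take all $\mu_i$ and $\nu_j$ to be positive. For $n\times m$ arrays $u,w$ and $p\ge1$, write
\[
\langle u,w\rangle=\sum_{i,j}\mu_i\nu_j\,u_{ij}w_{ij}
\qquad\text{and}\qquad
\|u\|_{L^p}=\Big(\sum_{i,j}\mu_i\nu_j|u_{ij}|^p\Big)^{1/p}.
\]
Products and powers of arrays are entrywise. We describe a coupling $\gamma$ by its \emph{density} $f_{ij}=\gamma_{ij}/(\mu_i\nu_j)$. Thus a density is an array $f\ge0$ with $\sum_j\nu_jf_{ij}=1$ for every $i$ and $\sum_i\mu_if_{ij}=1$ for every $j$. With $D_{ij}=\|x_i-y_j\|_2$, the objective of~\cite{CCRW23} is
\[
\calR_\rho(\mu,\nu)=\min\big\{\|fD\|_{L^\rho}:\ f\text{ is a density}\big\}.
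\]

\paragraph{Conventions for Running Times.} As in~\cite{CCRW23}, $\poly^*(\cdot)$ is a fixed polynomial times polylogarithmic factors in $n$, $m$, $1/\eps$ and $1/\delta$, and the dimension is taken to be $d=O(\log(nm)/\eps^2)$ by the Johnson--Lindenstrauss lemma. Our proof works in any dimension, with a factor $d^2$ in the time. We charge unit cost for operations on real numbers, including evaluating standard functions and sampling standard distributions.

\begin{theorem}[{\cite[Theorem 1]{CCRW23}}]\label{thm:main}
Let $\mu$ and $\nu$ be distributions on $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_m\}$ in $\R^d$, where $\|x_i-y_j\|_2\le r$ for all $i,j$. Let $\eps,\delta>0$ and $\rho\in[1,2]$. Given these inputs, a randomized algorithm computes in time
\[
(n+m)\cdot\poly^*\big((nm)^{(\rho-1)/\rho}\cdot2^{\rho/(\rho-1)}/\eps\big)
\]
a number $\hat R>0$ such that $|\hat R-\calR_\rho(\mu,\nu)|\le\eps r$ with probability at least $1-\delta$.
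\end{theorem}

The time bound is infinite at $\rho=1$, and for $\eps\ge1$ one may output $r$. So we assume $\rho\in(1,2]$ and $\eps,\delta\in(0,1)$, and let $s=\rho/(\rho-1)\ge2$ be the conjugate exponent.

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}

\paragraph{A Smooth Dual on the Cube.} We add a small $\sigma$ to every distance, obtaining costs $c_{ij}$. Half the squared optimum is then the maximum over $[-1,1]^{n+m}$ of a concave function $F$, which is $O(s/\sigma^2)$-smooth in the $\ell_\infty$-norm. Frank--Wolfe therefore needs only $\poly(s/(\sigma\eps))$ rounds. The gradient at each iterate is determined by a few kernel sums $\sum_j\lambda_jc_{ij}^{-s}$ with $\lambda\ge0$.

\paragraph{Kernel Sums from Separation Times.} Let random hyperplanes arrive as a Poisson process, stopped at rate $\sigma$. At the right arrival rate, $x_i$ and $y_j$ stay together for a time that is exponential with rate $c_{ij}$. The $s$-th power of this time has mean proportional to $c_{ij}^{-s}$, and its second moment is at most $4^s$ times its squared mean. By Minkowski's inequality, the same bound holds for any non-negative combination of such variables, however correlated. Each hyperplane is processed in linear time, for all pairs at once.

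\section{A Frank--Wolfe Algorithm}\label{sec:alg}

\subsection{Preprocessing}\label{sec:prep}

Scale the points so that $r=1/2$. We assume $\eps\le1/2$ and aim for error $3\eps=6\eps r$; running the algorithm with $\eps/6$ then gives the theorem. Set
\[
\sigma=\eps\,n^{-1/s},\qquad c_{ij}=D_{ij}+\sigma\in[\sigma,1],\qquad
R=\min\big\{\|fc\|_{L^\rho}:\ f\text{ is a density}\big\}.
\]
The array $c$ is never written down.

\begin{lemma}[Padding]\label{lem:pad}
We have $\calR_\rho(\mu,\nu)\le R\le\calR_\rho(\mu,\nu)+\eps$ and $\sigma\le R\le1$.
\end{lemma}

\subsection{Description of the Algorithm}

For $z=(\alpha,\beta)\in\R^n\times\R^m$, and with $t^+=\max\{t,0\}$, define
\[
L(z)=\sum_i\mu_i\alpha_i-\sum_j\nu_j\beta_j,\qquad
u(z)_{ij}=\frac{(\alpha_i-\beta_j)^+}{c_{ij}},\qquad
N(z)=\|u(z)\|_{L^s}.
\]
The algorithm maximizes
\[
F(z)=L(z)-\tfrac12N(z)^2,
\]
which is concave because $N$ is non-negative and convex. Its partial derivatives are $\partial F/\partial\alpha_i=\mu_i(1-a_i)$ and $\partial F/\partial\beta_j=-\nu_j(1-b_j)$, where
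\begin{equation}\label{eq:grad}
a_i=N(z)^{2-s}\sum_j\nu_j\frac{((\alpha_i-\beta_j)^+)^{s-1}}{c_{ij}^s},
\qquad
b_j=N(z)^{2-s}\sum_i\mu_i\frac{((\alpha_i-\beta_j)^+)^{s-1}}{c_{ij}^s},
\end{equation}
and $a_i=b_j=0$ if $N(z)=0$. Let $T$ be the least positive integer satisfying
\begin{equation}\label{eq:T}
\frac{T}{1+\ln T}\ge\frac{40s}{\sigma^2\eps^2}.
\end{equation}
Figure~\ref{fig:alg} gives the algorithm. Its one subroutine, $\Estimate(z)$, returns approximations $\hat N$ to $N(z)$ and $\hat g$ to $\nabla F(z)$ (Lemma~\ref{lem:est}). Signs are taken coordinatewise, with $\sign(0)=1$.

\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Input:} The distributions $\mu$ and $\nu$, scaled as in Subsection~\ref{sec:prep}.
\begin{enumerate}
\item Set $z_0=0\in\R^{n+m}$.
\item For $t=1,\dots,T$, obtain $\hat g$ from $\Estimate(z_{t-1})$ and set
\[
v_t=\sign(\hat g),\qquad z_t=\frac{v_1+\dots+v_t}{t}.
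\]
\item Obtain $\hat N$ from $\Estimate(z_T)$ and output $\hat R=\max\{\hat N,\sigma\}$.
\end{enumerate}
\end{framed}
\caption{The Algorithm for Approximating $\calR_\rho(\mu,\nu)$.}\label{fig:alg}
\end{figure}

\subsection{Analysis of the Algorithm}

The first lemma explains both the restriction to the cube and the choice of output. The other two give the guarantee of the subroutine and the rate of convergence.

\begin{lemma}[Duality]\label{lem:dual}
Every $z$ satisfies $F(z)\le\frac12R^2-\frac12(N(z)-R)^2$. Moreover, $F(z^*)=\frac12R^2$ for some $z^*\in[-1,1]^{n+m}$.
\end{lemma}

\begin{lemma}[Guarantees on \Estimate]\label{lem:est}
Suppose the coordinates of $z\in[-1,1]^{n+m}$ take at most $T+1$ distinct values, and let $\delta'\in(0,1)$. In time $O\big((n+m)\,d^2\,4^s\,T^3\sigma^{-1}\log((n+m)T/\delta')\big)$, one can compute $\hat N$ and $\hat g$ which, with probability at least $1-\delta'$, satisfy
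\[
|\hat N-N(z)|\le\frac{N(z)}{T}\qquad\text{and}\qquad\|\hat g-\nabla F(z)\|_1\le\frac{12}{\sigma^2T}.
\]
\end{lemma}

\begin{lemma}[Convergence]\label{lem:conv}
If the estimates used in Step 2 meet the bounds of Lemma~\ref{lem:est}, then $F(z_T)\ge\frac12R^2-\frac12\eps^2$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Each iterate lies in the cube, and its coordinates take at most $T+1$ values, since a sum of $t$ signs has $t+1$ possible values. So Lemma~\ref{lem:est} applies to all $T+1$ calls. We give each call fresh randomness and $\delta'=\delta/(T+1)$, so that all succeed with probability at least $1-\delta$.

In that case Lemmas~\ref{lem:dual} and~\ref{lem:conv} give $|N(z_T)-R|\le\eps$. In particular $N(z_T)\le2$, so $|\hat N-N(z_T)|\le2/T\le\eps$. Since $R\ge\sigma$, taking the maximum with $\sigma$ does not increase the distance to $R$. By Lemma~\ref{lem:pad}, $|\hat R-\calR_\rho(\mu,\nu)|\le3\eps$.

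The total time is
\[
O\big((n+m)\,d^2\,4^s\,T^4\sigma^{-1}\log((n+m)T/\delta)\big).
\]
Here $\sigma^{-1}=n^{1/s}/\eps$ and, by \eqref{eq:T}, $T=O(s\,n^{2/s}\eps^{-4}\log(sn/\eps))$. As $s\le2^s$ and $1/s=(\rho-1)/\rho$, this is within the claimed bound. \qed

\section{Open Problems}

Two questions remain about the running time and the error.
\begin{itemize}
\item Removing the factor $(nm)^{(\rho-1)/\rho}$. Our proof already has $n$ in place of $nm$, and hence $\min\{n,m\}$ by symmetry. This factor enters only through the choice of $\sigma$. Is time $(n+m)\cdot\poly^*(2^s/\eps)$ possible?
\item Relative error. The question of a $(1+\eps)$-approximation to $\calR_\rho$ in comparable time was raised in~\cite{CCRW23}. Our argument does not answer it, because both the padding and the convergence bound are additive.
\end{itemize}

\begin{thebibliography}{BLGRT16}\small
\bibitem[AZ23]{AZ23} A.~Andoni and H.~Zhang. Sub-quadratic $(1+\eps)$-approximate Euclidean spanners, with applications. In \emph{FOCS}, 2023.
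\bibitem[BCIS18]{BCIS18} A.~Backurs, M.~Charikar, P.~Indyk, and P.~Siminelakis. Efficient density evaluation for smooth kernels. In \emph{FOCS}, 2018.
\bibitem[BCJW25]{BCJW25} L.~Beretta, V.~Cohen-Addad, R.~Jayaram, and E.~Waingarten. Approximating high-dimensional Earth Mover's Distance as fast as closest pair. arXiv:2508.06774, 2025.
\bibitem[BCL94]{BCL94} K.~Ball, E.~Carlen, and E.~Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Inventiones Mathematicae}, 115, 1994.
\bibitem[BLGRT16]{BLGRT16} M.~Balog, B.~Lakshminarayanan, Z.~Ghahramani, D.~Roy, and Y.~W.~Teh. The Mondrian kernel. In \emph{UAI}, 2016.
\bibitem[BLMST24]{BLMST24} A.~Backurs, Z.~Lin, S.~Mahabadi, S.~Silwal, and J.~Tarnawski. Efficiently computing similarities to private datasets. arXiv:2403.08917, 2024.
\bibitem[CCRW23]{CCRW23} M.~Charikar, B.~Chen, C.~R\'e, and E.~Waingarten. Fast algorithms for a new relaxation of optimal transport. In \emph{COLT}, 2023. arXiv:2307.10042.
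\bibitem[CS17]{CS17} M.~Charikar and P.~Siminelakis. Hashing-based-estimators for kernel density in high dimensions. In \emph{FOCS}, 2017.
\bibitem[FW56]{FW56} M.~Frank and P.~Wolfe. An algorithm for quadratic programming. \emph{Naval Research Logistics Quarterly}, 3, 1956.
\bibitem[J13]{J13} M.~Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex optimization. In \emph{ICML}, 2013.
\bibitem[OT22]{OT22} E.~O'Reilly and N.~M.~Tran. Stochastic geometry to generalize the Mondrian process. \emph{SIAM Journal on Mathematics of Data Science}, 2022. arXiv:2002.00797.
\bibitem[RR07]{RR07} A.~Rahimi and B.~Recht. Random features for large-scale kernel machines. In \emph{NIPS}, 2007.
\bibitem[SVP22]{SVP22} T.~S\'ejourn\'e, F.-X.~Vialard, and G.~Peyr\'e. Faster unbalanced optimal transport: translation invariant Sinkhorn and 1-D Frank--Wolfe. In \emph{AISTATS}, 2022.
\end{thebibliography}

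\appendix

\section{The Padded Problem and Its Dual}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
Any density has $f_{ij}\le1/\mu_i$. By concavity of $t\mapsto t^{2-\rho}$,
\[
\|f\|_{L^\rho}^\rho\le\sum_{i,j}\mu_i\nu_jf_{ij}\,\mu_i^{1-\rho}=\sum_i\mu_i^{2-\rho}\le n^{\rho-1}.
\]
Hence $\|fD\|_{L^\rho}\le\|fc\|_{L^\rho}\le\|fD\|_{L^\rho}+\sigma n^{1/s}$, which gives the first claim. For the second, $\|fc\|_{L^\rho}\ge\sigma\|f\|_{L^1}=\sigma$, and the density $f\equiv1$ has cost at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $f$ be a density attaining $R$. By the marginal constraints and H\"older's inequality,
\begin{equation}\label{eq:weak}
L(z)=\sum_{i,j}\mu_i\nu_jf_{ij}(\alpha_i-\beta_j)\le\langle fc,u(z)\rangle\le R\,N(z).
\end{equation}
Subtracting $\frac12N(z)^2$ gives the first claim.

The density $f$ minimizes the differentiable function $\frac12\|fc\|_{L^\rho}^2$ under linear constraints. The Karush--Kuhn--Tucker conditions provide multipliers $z^*=(\alpha,\beta)$ with
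\begin{equation}\label{eq:kkt}
\alpha_i-\beta_j\le R^{2-\rho}c_{ij}^{\rho}f_{ij}^{\rho-1},\qquad\text{with equality whenever }f_{ij}>0.
\end{equation}
The right side vanishes when $f_{ij}=0$, so $u(z^*)=R^{2-\rho}(fc)^{\rho-1}$. Since $(\rho-1)s=\rho$, this gives $N(z^*)=R$. The first inequality in \eqref{eq:weak} is tight at $z^*$, so $L(z^*)=\langle fc,u(z^*)\rangle=R^2$. Thus $F(z^*)=\frac12R^2$.

Adding one constant to all coordinates of $z^*$ affects none of this. So assume $\sum_j\nu_j\beta_j=0$, and hence $\sum_i\mu_i\alpha_i=R^2$. As $R\le1$ and $c_{ij}\le1$, \eqref{eq:kkt} gives $\alpha_i-\beta_j\le f_{ij}^{\rho-1}$. By concavity of $t\mapsto t^{\rho-1}$, the right side averages to at most $1$ over $j\sim\nu$, and also over $i\sim\mu$. These two averages yield $\alpha_i\le1$ and $\beta_j\ge R^2-1\ge-1$. Finally, each row and each column of $f$ has a positive entry, and $\alpha_i>\beta_j$ at such an entry. So $\alpha_i\ge-1$ and $\beta_j\le1$ as well.
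\end{proof}

\section{Convergence of the Algorithm}

\begin{lemma}[Smoothness]\label{lem:smooth}
For all $z,h\in\R^{n+m}$, we have $F(z+h)\ge F(z)+\nabla F(z)\cdot h-2s\|h\|_\infty^2/\sigma^2$.
\end{lemma}

\begin{proof}
Write $h=(h',h'')\in\R^n\times\R^m$, $u=u(z)$ and $w_{ij}=(h'_i-h''_j)/c_{ij}$. Let $\psi(t)=\frac12\|u+tw\|_{L^s}^2$, a continuously differentiable function. We have $\psi(0)=\frac12N(z)^2$ and, by \eqref{eq:grad}, $\psi'(0)=L(h)-\nabla F(z)\cdot h$. Also $\frac12N(z+h)^2\le\psi(1)$, because $0\le u(z+h)\le|u+w|$ entrywise. It therefore suffices to bound $\psi(1)-\psi(0)-\psi'(0)$, and we may assume $w\ne0$.

The array $p=u+tw$ is non-zero for all but at most one $t$. For these $t$,
\[
\psi''(t)=(s-1)\|p\|_{L^s}^{2-s}\langle|p|^{s-2},w^2\rangle-(s-2)\|p\|_{L^s}^{2-2s}\langle|p|^{s-2}p,w\rangle^2\le s\|w\|_{L^s}^2,
\]
where we dropped the second term and applied H\"older's inequality to the first. Hence $\psi(1)-\psi(0)-\psi'(0)\le\frac s2\|w\|_{L^s}^2$, and $\|w\|_{L^s}\le2\|h\|_\infty/\sigma$.
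\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $\Delta_t=F(z^*)-F(z_t)$. In round $t$, let $g=\nabla F(z_{t-1})$. Since $v_t$ maximizes $\hat g\cdot v$ over the cube, which contains $z^*$, and since $F$ is concave,
\[
g\cdot(v_t-z_{t-1})\ \ge\ g\cdot(z^*-z_{t-1})-2\|\hat g-g\|_1\ \ge\ \Delta_{t-1}-\frac{24}{\sigma^2T}.
\]
The step $z_t-z_{t-1}=(v_t-z_{t-1})/t$ has $\ell_\infty$-norm at most $2/t$. Applying Lemma~\ref{lem:smooth} and multiplying by $t$,
\[
t\Delta_t\ \le\ (t-1)\Delta_{t-1}+\frac{24}{\sigma^2T}+\frac{8s}{\sigma^2t}\ \le\ (t-1)\Delta_{t-1}+\frac{20s}{\sigma^2t}.
\]
Summing over $t$ gives $T\Delta_T\le20s(1+\ln T)/\sigma^2$. By \eqref{eq:T}, $\Delta_T\le\eps^2/2$.
\end{proof}

\section{Kernel Sums from Random Hyperplanes}

\begin{lemma}[Kernel Sums]\label{lem:kernel}
Given $\lambda\in\R^m_{\ge0}$ and $\eta,\delta'\in(0,1)$, one can estimate the $n$ sums $S_i=\sum_j\lambda_jc_{ij}^{-s}$ in time $O\big((n+m)\,d^2\,4^s\eta^{-2}\sigma^{-1}\log(2n/\delta')\big)$. With probability at least $1-\delta'$, every estimate is within a factor $1\pm\eta$ of its sum. The same holds with the two point sets exchanged.
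\end{lemma}

\begin{proof}
Translate so that $y_1=0$; then all the points lie in the unit ball. Draw a hyperplane $\{x:\omega\cdot x=\theta\}$ by taking $\omega$ uniform on the unit sphere and $\theta$ uniform in $[-1,1]$. It separates $x_i$ from $y_j$ with probability $\frac12\Ex|\omega\cdot(x_i-y_j)|=\frac12\kappa D_{ij}$, where
\[
\kappa=\Ex|\omega_1|=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d+1)/2)}\ \ge\ \Ex[\omega_1^2]=\frac1d.
\]
Let independent hyperplanes of this kind arrive as a Poisson process of rate $2/\kappa$, and stop at an independent exponential time $\tau$ of rate $\sigma$. Let $\tau_{ij}$ be the first time that a hyperplane separates $x_i$ from $y_j$, or $\tau$ if none does. Our estimator is
\[
X_i=\frac{1}{\Gamma(s+1)}\sum_j\lambda_j\tau_{ij}^s.
\]

\emph{Moments.} Hyperplanes separating $x_i$ from $y_j$ arrive at rate $D_{ij}$, so $\tau_{ij}$ is exponential with rate $D_{ij}+\sigma=c_{ij}$. Thus $\Ex[\tau_{ij}^p]=\Gamma(p+1)c_{ij}^{-p}$ for $p>0$. It follows that $\Ex[X_i]=S_i$ and, by Minkowski's inequality,
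\[
\Ex[X_i^2]^{1/2}\le\frac{\sqrt{\Gamma(2s+1)}}{\Gamma(s+1)}\sum_j\lambda_jc_{ij}^{-s}\le2^sS_i.
\]
The last step uses the duplication formula: $\Gamma(2s+1)=4^s\,\Gamma(s+\frac12)\Gamma(s+1)/\sqrt\pi\le4^s\,\Gamma(s+1)^2$.

\emph{Computation.} Let $t_1<\dots<t_k$ be the arrival times before $\tau$, and put $t_0=0$ and $t_{k+1}=\tau$. Let $P_\ell$ be the partition of the $n+m$ points by the first $\ell$ hyperplanes. The points $x_i$ and $y_j$ share a cell of $P_\ell$ exactly when $\tau_{ij}\ge t_{\ell+1}$. By telescoping,
\[
\sum_j\lambda_j\tau_{ij}^s=\sum_{\ell=0}^k\,(t_{\ell+1}^s-t_\ell^s)\sum_{j:\ y_j\text{ shares a cell of $P_\ell$ with }x_i}\lambda_j.
\]
Obtaining $P_\ell$ from $P_{\ell-1}$ and totalling $\lambda$ in every cell takes time $O((n+m)d)$. So all of $X_1,\dots,X_n$ are computed in time $O((n+m)d(k+1))$, where $\Ex[k]=2/(\kappa\sigma)\le2d/\sigma$.

\emph{Amplification.} Average $M=\lceil8\cdot4^s/\eta^2\rceil$ independent copies of $(X_1,\dots,X_n)$, but stop and return zeros if together they need more than $16Md/\sigma$ hyperplanes. By the inequalities of Chebyshev and Markov, each coordinate is within a factor $1\pm\eta$ of $S_i$ with probability at least $1-\frac18-\frac18$. Return the coordinatewise median of $O(\log(2n/\delta'))$ independent such averages.
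\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Let $\eta=1/T\le1/3$. For each value $\theta$ taken by a coordinate of $z$, apply Lemma~\ref{lem:kernel} to the three weight vectors
\[
\big(\nu_j((\theta-\beta_j)^+)^{s}\big)_j,\qquad
\big(\nu_j((\theta-\beta_j)^+)^{s-1}\big)_j,\qquad
\big(\mu_i((\alpha_i-\theta)^+)^{s-1}\big)_i,
\]
the last with the point sets exchanged. Keep the estimates for those $i$ with $\alpha_i=\theta$ and those $j$ with $\beta_j=\theta$. There are at most $3(T+1)$ calls, and we give each failure probability $\delta'/(3T+3)$. This accounts for the running time.

Suppose all calls succeed. The estimates from the first vector, averaged over $i\sim\mu$, give $N(z)^s$ within a factor $1\pm\eta$. Let $\hat N$ be the $s$-th root of this average. The other two vectors give the sums in \eqref{eq:grad} within a factor $1\pm\eta$. Substitute these estimates into \eqref{eq:grad} to define $\hat a_i$ and $\hat b_j$ (zero if $\hat N=0$), and hence $\hat g$.

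If $N(z)=0$, then $\hat N$ and $\hat g$ are exact. Otherwise, $N(z)^{2-s}$ is a power of $N(z)^s$ with exponent in $[-1,0]$. So $\hat a_i$ and $\hat b_j$ have relative error at most $\frac{1+\eta}{1-\eta}-1\le3\eta$. Moreover,
\[
\sum_i\mu_ia_i=\sum_j\nu_jb_j=N(z)^{2-s}\langle u(z)^{s-1},c^{-1}\rangle\le\frac{N(z)}{\sigma}\le\frac{2}{\sigma^2},
\]
using $\|u(z)\|_{L^{s-1}}\le N(z)$ and the bound $u(z)\le2/\sigma$ on the cube. Therefore $\|\hat g-\nabla F(z)\|_1\le3\eta\cdot4/\sigma^2=12/(\sigma^2T)$.
\end{proof}

\end{document}
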